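\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[The Critical Radius of Echoes in MHD]{On the Critical Gevrey Radius of Echoes and Nonlinear Instability in Resistive Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inviscid, resistive magnetohydrodynamic equations near Couette flow and a constant magnetic field, linearized around a traveling wave of amplitude $c$. For every field strength $\alpha$, every resistivity $\kappa>0$ and all $c$ below an absolute constant, we determine the exact loss of Gevrey $2$ radius caused by echo chains. It depends only on $c$ and $\beta=\kappa/\alpha^2$, and it equals $2\sqrt{|c|\beta(1-e^{-\pi/\beta})}$ to leading order, uniformly in $\beta$. Below this radius the waves are nonlinearly unstable. In particular, for doubly periodic data, uniform inviscid damping fails in every Gevrey class of index larger than $2$, however strong the magnetic field is.
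\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

This article concerns the two-dimensional magnetohydrodynamic (MHD) equations with resistivity $\kappa>0$ and no viscosity,
\begin{align}\label{eq:MHD}
\begin{split}
\p_tV+V\cdot\nabla V+\nabla\Pi&=B\cdot\nabla B,\\
\p_tB+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
\dive V=\dive B&=0,\qquad (x,y)\in\T\times\R,
\end{split}
\end{align}
close to the steady state
\begin{align}\label{eq:ground}
V=(y,0),\qquad B=(\alpha,0).
\end{align}
We write $W=\nabla^\perp\cdot V$ for the vorticity, $J=\nabla^\perp\cdot B$ for the current, and $\jt=\sqrt{1+t^2}$.

The linearization at \eqref{eq:ground} is stable in all Sobolev spaces \cite{KZ}. The nonlinear theory requires much more regularity. For large $|\alpha|$, Zhao and Zi \cite{ZZ} proved asymptotic stability, with the inviscid damping rate $\norm{V_2}_{L^2}\lesssim t^{-2}$, for small square integrable data in Gevrey classes of index less than $2$. The expected obstruction at lower regularity is a chain of resonances, or echoes, between a high and a low frequency perturbation. Knobel and Zillinger \cite{KZ} isolated this mechanism by linearizing around the following explicit solutions.

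\begin{lemma}[Traveling waves, cf.\ \cite{KZ}]\label{lem:waves}
Let $\alpha\in\R$, $\kappa>0$, and let $(f,g)$ solve
\begin{align}\label{eq:fg}
f'=-\alpha g,\qquad g'=\alpha f+\big(2t\jt^{-2}-\kappa\jt^2\big)g .
\end{align}
Then $W=-1+f(t)\cos(x-ty)$, $J=-g(t)\sin(x-ty)$ defines a solution of \eqref{eq:MHD}. The functions $f$, $\jt^2g$ and $g'$ are bounded, and $f(t)$ converges to a limit $2c$ as $t\to\infty$. The \emph{amplitude} $c$ is a non-zero linear function of $(f(0),g(0))$.
\end{lemma}

We pass to the coordinates $(x-ty,y)$, again called $(x,y)$, and set $\p_y^t=\p_y-t\p_x$ and $\Delta_t=\p_x^2+(\p_y^t)^2$. The linearization around a wave is
\begin{align}\label{eq:full}
\begin{split}
\p_tw&=\alpha\p_xj-f\sin x\,\p_y(\Delta_t^{-1}+\jt^{-2})w+g\cos x\,\p_y(\Delta_t^{-1}+\jt^{-2})j,\\
\p_tj&=\kappa\Delta_tj+\alpha\p_xw-2\p_x\p_y^t\Delta_t^{-1}j
+\jt^{-2}\Delta_t\big(g\cos x\,\p_y\Delta_t^{-1}w-f\sin x\,\p_y\Delta_t^{-1}j\big).
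\end{split}
\end{align}
The main theorem of \cite{KZ} concerns the simplified system
\begin{align}\label{eq:simple}
\begin{split}
\p_tw&=\alpha\p_xj-(2c\sin x\,\p_y\Delta_t^{-1}w)_{\neq},\\
\p_tj&=\kappa\Delta_tj+\alpha\p_xw-2\p_x\p_y^t\Delta_t^{-1}j,
\end{split}
\end{align}
in which $x$-averages are set to zero. It assumes
\[
0<\alpha<10,\qquad 0<\kappa<1,\qquad c\le\min(10^{-3}\beta^{16/3},10^{-4}),\qquad \beta:=\kappa/\alpha^2 .
\]
It gives stability for data of some large Gevrey $2$ radius, and blow-up as $t\to\infty$ for data of some smaller radius. The proof of the latter assumes $\beta\geq\frac15$ in addition.

We treat both systems at once and label them by $\vartheta=0$ for \eqref{eq:simple} and $\vartheta=1$ for \eqref{eq:full}. Both decouple in the frequency $\xi$ dual to $y$. Let $S(t,\xi)$ be the solution operator, acting on sequences $Z=(w_k,j_k)_{k\in\Z}$ with the $\ell^2$ norm. If $\vartheta=1$ and $|\xi|<1$, we multiply the entry $Z_0$ by $|\xi|^{-1}$ in this norm, so that the $x$-average has finite energy. Define
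\[
\mathcal N(\xi)=\sup_{t\ge0}\,(1+t)^{-\vartheta}\norm{S(t,\xi)},\qquad
\norm{Z}_{\mathcal G_\lambda}^2=\int e^{2\lambda\sqrt{|\xi|}}\norm{Z(\xi)}^2\,d\xi .
\]
The factor $(1+t)^{-\vartheta}$ is needed because an $x$-average changes the shear and hence the speed of the wave.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds for all $\alpha\in\R$, $\kappa>0$ and $\vartheta\in\{0,1\}$.
\begin{enumerate}
\item For every wave, of any amplitude, there is $C$ such that $\mathcal N(\xi)\le Ce^{C\sqrt{|\xi|}}$ for all $\xi\neq0$.
\item If $0<|c|\le c_0$, then the limit
\[
\sigma=\lim_{|\xi|\to\infty}\frac{\log\mathcal N(\xi)}{\sqrt{|\xi|}}
\]
exists. It is positive, depends only on $\vartheta$, $|c|$ and $\beta\in(0,\infty]$, and is given by \eqref{eq:sigma} below. With an absolute constant in the error term,
\begin{align}\label{eq:asymp}
\sigma=2\sqrt{|c|\,\beta\,(1-e^{-\pi/\beta})}\;\big(1+O(|c|^{1/4})\big).
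\end{align}
\item Let $0<|c|\le c_0$. If $\lambda'<\lambda-\sigma$, then all solutions satisfy
\[
\norm{Z(t)}_{\mathcal G_{\lambda'}}\lesssim(1+t)^\vartheta\norm{Z(0)}_{\mathcal G_\lambda},
\]
and this estimate is false if $\lambda'>\lambda-\sigma$. If $0\le\lambda<\sigma$, then for a dense $G_\delta$ set of data in $\mathcal G_\lambda$,
\[
\limsup_{t\to\infty}t^{-N}\norm{Z(t)}_{H^{-N}}=\infty\quad\text{for every }N\geq0 .
\]
\end{enumerate}
\end{theorem}

The same number $\sigma$ governs an instability of the nonlinear equations. Like the waves, the solutions below are $2\pi$-periodic in both $x-ty$ and $y$, and $\norm{\cdot}_{L^2}$ denotes the root mean square over a period cell.

\begin{theorem}\label{thm:nonlinear}
Let $\alpha\in\R$ and $\kappa>0$. Fix a wave with $0<|c|\le c_0$, and let $0<\lambda<\sigma$, where $\sigma$ belongs to \eqref{eq:full}. There are $\delta_0,K>0$ with the following property. For every large integer $\xi$ there are a time $t_*\in[\delta_0\sqrt\xi,\sqrt\xi/\delta_0]$ and a real trigonometric polynomial $\omega^{\rm in}$, with frequencies $(k,\pm\xi)$, $|k|\le K\xi$, and
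\[
\norm{\omega^{\rm in}}_{L^2}\le e^{-\lambda\sqrt\xi},
\]
such that the solution of \eqref{eq:MHD} obtained by adding $\omega^{\rm in}$ to the initial vorticity of the wave is smooth on $[0,t_*]$ and satisfies
\begin{align}\label{eq:sat}
\norm{V_2(t_*)}_{L^2}\ge\frac{\delta_0}{t_*},\qquad
\norm{\mathbf 1_{|\p_x|\ge\delta_0t_*}W(t_*)}_{L^2}\ge\delta_0 .
\end{align}
\end{theorem}

\begin{cor}\label{cor:couette}
Let $\alpha\in\R$, $\kappa>0$, $0<s<\frac12$ and $\lambda,\epsilon>0$. There are $\delta_0>0$ and a sequence of doubly periodic perturbations of \eqref{eq:ground} with
\[
\norm{e^{\lambda|\nabla|^s}(W+1,J)|_{t=0}}_{L^2}\le\epsilon
\]
whose solutions satisfy \eqref{eq:sat} at times $t_*\to\infty$. Along this sequence
\[
t_*^{1+a}\norm{V_2(t_*)}_{L^2}\to\infty,\qquad \norm{|\p_x|^aW(t_*)}_{L^2}\to\infty\qquad\text{for every }a>0 .
\]
\end{cor}

We add some remarks on these results and on related work.
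\begin{itemize}
\item Theorem \ref{thm:main} removes the restrictions on $\alpha$, $\kappa$ and $\beta$ in \cite{KZ}, closes the gap between the two radii, and covers the true linearization. By \eqref{eq:asymp}, $\sigma\approx2\sqrt{\pi|c|}$ for weak fields (this is how the formula is read for $\alpha=0$), and $\sigma\approx2\sqrt{|c|\kappa}/|\alpha|$ for strong fields. A strong field therefore shrinks the critical radius but never removes it.
\item In \cite[Appendix B]{KZ} it is shown that nonlinear perturbations of a wave can grow by an arbitrarily large factor. In Theorem \ref{thm:nonlinear} exponentially small perturbations reach a fixed size. The conclusion \eqref{eq:sat} involves only $V_2$ and $x$-frequencies, so it cannot be undone by coordinates adapted to the mean flow.
\item For the Euler equations, nonlinear stability is due to Bedrossian and Masmoudi \cite{BM}, and instability in low Gevrey regularity to Deng and Masmoudi \cite{DM}. Deng and Zillinger \cite{DZ} studied the vorticity equation of \eqref{eq:simple} with $\alpha=0$ and found the modified exponents which reappear in Section \ref{sec:large}. For echo cascades in the Vlasov--Poisson equations see \cite{Luo}.
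\item Several tools come from earlier work. The weight in Lemma \ref{lem:late} is of the type used in \cite{BM}. The unknown $\zeta$ in Lemma \ref{lem:red} is an adjoint version of the good unknowns of \cite{KZ,ZZ}. The leading order gain of a single resonance was computed in \cite{KZ}. Section \ref{sec:nl} uses the high order expansion of Grenier \cite{Gr}, as does \cite{DM}.
\item Our results have two limitations. First, the lower bounds require $|c|\le c_0$. We have not computed $c_0$ and do not claim that $c_0\ge10^{-4}$. Second, the data in Corollary \ref{cor:couette} are periodic in $y$, whereas those of \cite{ZZ} are square integrable. We do not prove that the index $2$ is optimal in the latter class.
\end{itemize}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:setting} treats the waves and introduces a periodic model of the echo chain.
\item Section \ref{sec:small} shows that the times $t\ll\sqrt\xi$ and $t\gg\sqrt\xi$ do not contribute to $\sigma$.
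\item Section \ref{sec:res} analyzes the times $t\sim\sqrt\xi$ and proves Theorem \ref{thm:main}.
\item Section \ref{sec:nl} proves Theorem \ref{thm:nonlinear} and Corollary \ref{cor:couette}.
\end{itemize}

\section{Traveling Waves and Echo Chains}\label{sec:setting}

\subsection{The Waves and the Linearized Equations}
In the moving coordinates let $\psi$ and $\phi$ be the stream function and the magnetic potential of a perturbation of \eqref{eq:ground}. With $\{F,G\}=\p_xF\p_yG-\p_yF\p_xG$, the equations \eqref{eq:MHD} become
\begin{align}\label{eq:pot}
\begin{split}
\p_t(\Delta_t\psi)+\{\psi,\Delta_t\psi\}&=\alpha\p_x\Delta_t\phi+\{\phi,\Delta_t\phi\},\\
\p_t\phi+\{\psi,\phi\}&=\alpha\p_x\psi+\kappa\Delta_t\phi .
\end{split}
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:waves}]
For $\psi=-f\jt^{-2}\cos x$ and $\phi=g\jt^{-2}\sin x$ all brackets vanish, and \eqref{eq:pot} reduces to \eqref{eq:fg}. Since $(f^2+g^2)'=2(2t\jt^{-2}-\kappa\jt^2)g^2$, the sum $f^2+g^2$ is non-increasing for large $t$, and hence bounded. Next,
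\[
(g\jt^{-2})'=-\kappa\jt^2(g\jt^{-2})+\alpha f\jt^{-2}.
\]
For large $t$ the function $A\jt^{-4}$ is a barrier for $|g|\jt^{-2}$, provided that $A\ge2|\alpha|\sup|f|/\kappa$. Hence $g=O(\jt^{-2})$, $g'$ is bounded and $f$ converges.

Finally, prescribe $(f,g)(t_1)=(1,0)$ at a large time $t_1$. Then $|f|\le1$ and $|g|\le2|\alpha|\kappa^{-1}\jt^{-2}$ for $t\geq t_1$. Therefore $|2c-1|\le2\alpha^2/(\kappa t_1)<1$, and $c\neq0$.
\end{proof}

Linearizing \eqref{eq:pot} gives \eqref{eq:full}. By complex conjugation and the translation $x\mapsto x+\pi$ we may assume $\xi>0$ and $c\ge0$. Let $p$ be the multiplier $p_k=k^2+(\xi-kt)^2$. Both linear systems take the form
\begin{align}\label{eq:fourier}
\begin{split}
\p_tw&=(T+R)w+(\alpha\p_x+G_1)j,\\
\p_tj&=(p'/p-\kappa p+pTp^{-1})j+(\alpha\p_x+pGp^{-1})w,
\end{split}
\end{align}
where
\begin{gather*}
T=-\vartheta\,i\xi f\jt^{-2}\sin x,\qquad R=i\xi f\sin x\;p^{-1},\\
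G=\vartheta\,i\xi g\jt^{-2}\cos x,\qquad G_1=G(1-\jt^2p^{-1}).
\end{gather*}
If $\vartheta=0$, then $f\equiv2c$ and the mode $k=0$ is deleted.

The terms containing $T$, $R$ or $G$ couple only neighboring modes. For $l=k\pm1$ we have $|\sqrt{p_k}-\sqrt{p_l}|\le\jt$, and so $p_k/p_l\le2+2\jt^2/p_l$. Thus the coefficient $C_{kl}$ by which $Z_l$ acts on $Z_k$ satisfies
\begin{align}\label{eq:coupling}
|C_{kl}|\lesssim\xi\jt^{-2}+\xi/p_l .
\end{align}
Also $|p'/p|\le1$, and the two terms $\alpha\p_x$ form a skew-adjoint operator which is diagonal in $k$. Hence \eqref{eq:fourier} is well posed in $\ell^2$ with any weight whose neighboring values are comparable. The energy estimates below are justified by truncation in $k$.

We mostly work with the adjoint system, which is solved backward in time. Its unknowns are denoted by $(v,\iota)$, and $\langle v,w\rangle+\langle\iota,j\rangle$ is constant in time.

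\subsection{A Periodic Echo Model}\label{sec:model}
Set
\[
L=\frac{\jt^2}{\xi},\qquad \tau=-\frac{\xi t}{\jt^2},\qquad q_L(s)=\frac{L}{1+L^2s^2},\qquad n=-k .
\]
Completing the square in $p_k$ gives the exact identities
\begin{align}\label{eq:identities}
\frac{\xi}{p_k}=q_L(n-\tau),\qquad
\frac{Lk^2}{p_k}=\frac{(t-L(n-\tau))^2}{\jt^2}\,q_L(n-\tau),\qquad
\frac{d\tau}{dt}=\frac{1-2\jt^{-2}}{L}.
\end{align}
In particular $\sqrt p\geq\jt/L$. The mode $n$ is resonant at $\tau=n$, and $L$ is the time between two resonances.

When $t\sim\sqrt\xi$, the parameter $L$ varies slowly, and resistivity enforces $j\approx\alpha\p_xw/(\kappa p)$. From now on we identify the sequence $(w_k)$ with the sequence $((-1)^nw_{-n})_n$, and likewise for $v$. We are led to the model
\begin{align}\label{eq:model}
\p_\tau w=A_L(\tau)w:=-b\,q\,w+c\,D\big((Lq-\vartheta)w\big),\qquad b=\frac{\alpha^2}{\kappa}=\frac1\beta .
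\end{align}
Here $q$ is multiplication by $q_L(n-\tau)$, $(Dw)_n=w_{n-1}-w_{n+1}$, and $L$ is frozen. This reduction is justified in Lemma \ref{lem:red}.

The model is invariant under $(n,\tau)\mapsto(n+1,\tau+1)$. Let $\Phi(\tau,\tau')$ be its propagator, and define the monodromy operator by
\[
(M(L)w)_n=\big(\Phi(\tfrac12,-\tfrac12)w\big)_{n+1}.
\]
We study it on $\ell^2$ and on the space $X$, whose norm and dual norm are
\[
\norm w_X^2=\sum_n16^{n}|w_n|^2,\qquad\norm v_*^2=\sum_n16^{-n}|v_n|^2 .
\]
On both spaces $M(L)$ is norm continuous in $L>0$. Let $\mu(L)$ be its spectral radius on $X$. The critical radius is
\begin{align}\label{eq:sigma}
\sigma=\int_0^\infty\log^+\mu(r^{-2})\,dr .
\end{align}
We will see that $\mu(L)$ is close to
\[
\ell:=cLm_b,\qquad m_b:=\int_0^\pi e^{-bs}\,ds=\beta(1-e^{-\pi/\beta}).
\]
Note that $m_b\le\pi$ and $bm_b\le1$. Hence
\begin{align}\label{eq:bL}
1/L\le\pi c/\ell,\qquad b/L\le c/\ell .
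\end{align}
These two inequalities are the reason why $c_0$ does not depend on $\beta$.

\section{Stability for Small and Large Times}\label{sec:small}

In this section constants may depend on $\alpha$, $\kappa$ and the wave, whose amplitude is arbitrary.

Let $0<\delta\le1$, $\xi\geq1$ and $t\le\sqrt\xi/\delta$. Then $L\le2\delta^{-2}$ and $|\sqrt{p_k/p_{k\pm1}}-1|\le L$. Since $T$ and $G$ are $O(1/L)$, the operators $pTp^{-1}-T$, $pGp^{-1}-G$, $G_1-G$ and $R$ are bounded in terms of $\delta$. Thus
\begin{align}\label{eq:skew}
\p_tw=Tw+Ej+O_\delta(1)Z,\qquad\p_tj=Tj+Ew-\kappa pj+O_\delta(1)Z .
\end{align}
Here $T$ and $E=\alpha\p_x+G$ are skew-adjoint, and $\norm{Ej}\lesssim\norm{\sqrt p\,j}$.

\begin{lemma}[Small times]\label{lem:early}
There is $C$ such that for large $\xi$ and $t\le\sqrt\xi$ we have $\norm{S(t,\xi)}\le e^{Ct}$. Moreover, every adjoint solution with $\norm{\iota(t)}\le\frac12\norm{v(t)}$ satisfies $\norm{v(0)}\ge\frac12e^{-Ct}\norm{v(t)}$.
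\end{lemma}

\begin{proof}
The first claim is the energy estimate for \eqref{eq:skew} with $\delta=1$. For the second let $F=\norm v^2-\norm\iota^2$. The adjoint of \eqref{eq:skew} gives
\begin{align*}
-F'&\ge2\kappa\norm{\sqrt p\,\iota}^2-4\norm v\norm{E\iota}-C(\norm v^2+\norm\iota^2)\\
&\ge\kappa\norm{\sqrt p\,\iota}^2-C'(\norm v^2+\norm\iota^2).
\end{align*}
Since $p\ge\xi/2$, the right side is at least $-C'F$ for large $\xi$. Hence $\norm{v(0)}^2\ge F(0)\ge e^{-C't}F(t)$.
\end{proof}

\begin{lemma}[Large times]\label{lem:late}
There is $C$, independent of $\delta\in(0,1]$, such that for $\xi\ge1$ and $\sqrt\xi/\delta\le t\le2\xi$,
\[
\norm{Z(t)}\le C\xi^C\exp\big(C\delta\log(2/\delta)\sqrt\xi\big)\norm{Z(\sqrt\xi/\delta)} .
\]
For all $\xi>0$ and $t\ge2\bar\xi$, where $\bar\xi=\max(1,\xi)$, we have $\norm{Z(t)}\le C(t/\bar\xi)^\vartheta\norm{Z(2\bar\xi)}$.
\end{lemma}

\begin{proof}
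Let $a_k=1+\jt/\sqrt{p_k}$, so that $1\le a_k\lesssim\xi$ for $t\le2\xi$. Let
\[
H(t)=\sup_k\frac{|k|}{\sqrt{p_k}}=\sup_{k\ne0}\langle t-\xi/k\rangle^{-1}.
\]
Then $|a_k'/a_k|+|p_k'/p_k|\lesssim\jt^{-1}+H$. For $l=k\pm1$ we have $\sqrt{p_k}+\sqrt{p_l}\ge\jt$, so $\min(a_k,a_l)\le3$. By \eqref{eq:coupling} and $\xi\le\sqrt{p_k}+|k|t$,
\[
\frac{a_k}{a_l}|C_{kl}|\lesssim\frac{\xi}{\jt^2}a_ka_l\lesssim\frac{\xi}{\jt^2}\max(a_k,a_l)\lesssim\frac\xi{\jt^2}+\frac1{\jt}+H .
\]
The right side therefore bounds $\frac d{dt}\log\norm{aZ}$, up to a constant.

The integral of $H$ over $[\xi/(k+1),\xi/k]$ is at most $2\log(1+\xi/k^2)$, and its integral over $[\xi,2\xi]$ is $O(\log(2+\xi))$. The first claim follows, because $\int_{\sqrt\xi/\delta}^\infty\xi t^{-2}dt=\delta\sqrt\xi$ and
\[
\sum_{1\le k\le\delta\sqrt\xi}\log(1+\xi/k^2)\le\sqrt\xi\int_0^\delta\log(1+r^{-2})\,dr .
\]

Now let $t\ge2\bar\xi$, so that $p_k\ge k^2(1+t^2/4)$. Put $Y_1=\norm{(Z_k)_{k\ne0}}$ and $Y_0=|Z_0|/\xi$. The function $\gamma(t)=(1-\kappa t^2/4)_+$ is integrable and bounds $p_k'/p_k-\kappa p_k$ for $k\neq0$. The coefficients acting on $Z_0$ contain one of the factors
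\[
\xi(\jt^{-2}-p_{\pm1}^{-1})=O(\xi^2t^{-3}),\qquad \xi\jt^{-2}p_0/p_{\pm1}=O(\xi^3t^{-4}).
\]
Together with \eqref{eq:coupling} this yields
\[
Y_1'\le(C\bar\xi t^{-2}+\gamma)Y_1+CY_0,\qquad Y_0'\le C\bar\xi t^{-3}Y_1 .
\]
The first inequality gives $Y_1(t)\lesssim Y_1(2\bar\xi)+t\sup_{[2\bar\xi,t]}Y_0$. Inserting this in the second and using Gronwall's lemma, we get $Y_0\lesssim Y_0(2\bar\xi)+Y_1(2\bar\xi)/\bar\xi$. Since $\norm Z^2=Y_1^2+\bar\xi^2Y_0^2$, and $Y_0=0$ if $\vartheta=0$, the second claim follows.
\end{proof}

These two lemmas with $\delta=1$ prove Theorem \ref{thm:main}(1) for large $\xi$. For bounded $\xi$, the couplings \eqref{eq:coupling} are bounded in our norm on $[0,2\bar\xi]$, and we use Gronwall's lemma and the second part of Lemma \ref{lem:late}.

\section{Resonances and Norm Inflation}\label{sec:res}

The properties of the model \eqref{eq:model} that we need are collected in the following proposition. Its last part uses the functional
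\[
\mathcal F(v)=\sum_n\chi(n+\tfrac12)|v_n|^2,\qquad\chi(s)=\big(1-\tfrac1{2s}\big)\mathbf 1_{s\ge1/2},
\]
which measures the part of $v$ on modes whose resonance lies in the future.

\begin{pro}\label{pro:model}
There are absolute constants $c_0,c_1>0$ such that the following holds for $0<c\le c_0$, $b\ge0$ and $\vartheta\in\{0,1\}$. All implicit constants are absolute.
\begin{enumerate}
\item If $\ell\le\frac12$, then $\mu(L)\le\frac34$.
\item If $\ell\ge\frac12$, then $\mu(L)$ is a simple eigenvalue of $M(L)$ on $X$, and the rest of the spectrum lies in $|z|\le\frac45\mu(L)$. The eigenvector has a non-zero entry at $n=0$, and
\[
\log\mu(L)=(1+O(c^2))\log\ell+O(c^{1/4}).
\]
\item There is $L_c$, with $\frac34<cL_cm_b<\frac54$, such that $\mu<1$ on $(0,L_c)$ and $\mu>1$ on $(L_c,\infty)$.
\item The spectral radius of $M(L)$ on $\ell^2$ is at most $\max(1,\mu(L))$.
\item Let $\frac12\le\ell\le2$. The dominant eigenvector of $M(L)^*$ satisfies $|v_0|,|v_1|\ge2c_1\norm v_*$. Every $v\in\ell^2\cap X^*$ with $|v_0|,|v_1|\ge c_1\norm v_*$ satisfies
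\[
\mathcal F(M(L)^*v)\ge\mathcal F(v)\gtrsim\norm v_{\ell^2}^2+\norm v_*^2 .
\]
\end{enumerate}
\end{pro}

Substituting $r=\sqrt{cm_b}\,s$ in \eqref{eq:sigma} gives $\ell=s^{-2}$. Since $\int_0^1\log s^{-2}\,ds=2$, parts (1) and (2) imply \eqref{eq:asymp}. We first deduce the rest of Theorem \ref{thm:main}, and prove the proposition in Sections \ref{sec:bounded}--\ref{sec:flux}.

\subsection{Reduction to the Model}
Fix a small $\delta>0$, and call $[\delta\sqrt\xi,\sqrt\xi/\delta]$ the \emph{window}. On it $\delta^2\le L\le2\delta^{-2}$ and $p\gtrsim\xi$. In this subsection and the next, constants may depend on $\delta$, $\alpha$, $\kappa$ and the wave, and $o(1)$ refers to $\xi\to\infty$.

Let $\tau_0>\tau_1>\dots$ be consecutive points of $\Z+\frac12$ which correspond to times in the window, and let $L_i$ be the corresponding values of $L$. For an adjoint solution put $v^i_n=v_{n+\tau_i+1/2}(\tau_i)$. The points $r_i=-\tau_i/\sqrt\xi$ have spacing $\xi^{-1/2}$, and
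\begin{align}\label{eq:riemann}
L_i=r_i^{-2}+o(1).
\end{align}

\begin{lemma}\label{lem:red}
Let $\norm\cdot$ be either the $\ell^2$ norm or $\norm\cdot_*$. For an adjoint solution set
\[
\zeta=p^{1/2}\iota-\kappa^{-1}p^{-1/2}(\alpha\p_x+G_1)^*v .
\]
There is $C_1$ such that the following holds for large $\xi$. If $\norm\zeta\le C_1\xi^{-1}\norm v$ at some time in the window, then this remains true at all earlier times in the window. At these times $\norm\iota\lesssim\xi^{-1/2}\norm v$, and
\begin{align}\label{eq:step}
\norm{v^{i+1}-M(L_i)^*v^i}\le o(1)\norm{v^i}.
\end{align}
\end{lemma}

\begin{proof}
On the window the ratios $p_k/p_{k\pm1}$ are bounded, $T$ and $R$ are $O(1)$, $G$ and $G_1$ are $O(\xi^{-1})$, and $G_1'=O(1)$. The operator $p^{-1/2}\p_x$ and its time derivative are bounded. All these operators are tridiagonal, so the bounds hold in both norms. The adjoint system is
\begin{align*}
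-\p_tv&=(T+R)^*v+(\alpha\p_x+pGp^{-1})^*\iota,\\
-\p_t\iota&=-\kappa p^{1/2}\zeta+(p'/p+pTp^{-1})^*\iota .
\end{align*}
Inserting $\iota=p^{-1/2}\zeta+(\kappa p)^{-1}(\alpha\p_x+G_1)^*v$, we obtain
\begin{align}\label{eq:vzeta}
\begin{split}
-\p_tv&=(T+R-bk^2/p)^*v+O(1)\zeta+O(\xi^{-1})v,\\
-\p_t\zeta&=-\kappa p\zeta+O(1)\zeta+O(1)v .
\end{split}
\end{align}
The ratio $\rho=\norm\zeta/\norm v$ thus satisfies $-\rho'\le-\kappa\rho\min_kp_k+C(1+\rho)^2$. Since $p\gtrsim\xi$, the condition $\rho\le C_1/\xi$ propagates backward if $C_1$ is large. The bound for $\iota$ follows.

By \eqref{eq:identities} and $f\to2c$,
\[
\frac{dt}{d\tau}\,(T+R-bk^2/p)=A_L(\tau)+o(1)
\]
in operator norm. For $\vartheta=0$, deleting the mode $k=0$ changes only entries of size $O(\xi^{-1})$. Over a unit interval in $\tau$ the parameter $L$ changes by $o(1)$. Now \eqref{eq:step} follows from \eqref{eq:vzeta} and Gronwall's lemma.
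\end{proof}

To iterate \eqref{eq:step} we use a standard adiabatic argument.

\begin{lemma}\label{lem:adiabatic}
Let $N(L)$ be a norm continuous family of operators on a Hilbert space, with $L$ in a compact interval. Let $\bar\mu(L)>0$ be continuous and at least the spectral radius of $N(L)$. Suppose that $|L_{i+1}-L_i|=o(1)$ and $\norm{v^{i+1}-N(L_i)v^i}\le o(1)\norm{v^i}$ for $0\le i\lesssim\sqrt\xi$. Then, uniformly in $i$,
\begin{align}\label{eq:adiabatic}
\log\norm{v^i}\le\log\norm{v^0}+\sum_{l<i}\log\bar\mu(L_l)+o(\sqrt\xi).
\end{align}
Suppose in addition that $\bar\mu(L)$ is a simple, strictly dominant eigenvalue with spectral projection $P(L)$, and that $\norm{P(L_0)v^0}\gtrsim\norm{v^0}$. Then \eqref{eq:adiabatic} is an equality. Moreover, for each $\epsilon>0$ the vector $v^i$ is within angle $\epsilon$ of the range of $P(L_i)$, once $i\ge i_0(\epsilon)$ and $\xi$ is large.
\end{lemma}

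\begin{proof}
By compactness the resolvents are uniformly bounded on the circles $|z|=\bar\mu(L)+\epsilon$. Hence $\norm{N(L)^n}\le C_\epsilon(\bar\mu(L)+\epsilon)^n$. For fixed $n$ we have $v^{i+n}=N(L_i)^nv^i+o(1)\norm{v^i}$. Iterate this over blocks of length $n$, and let first $\xi\to\infty$, then $n\to\infty$, then $\epsilon\to0$. This gives \eqref{eq:adiabatic}.

In the second case $\norm{\bar\mu^{-n}N^n-P}\le C\theta^n$ for some $\theta<1$, uniformly in $L$. If $\norm{P(L_i)v^i}\ge\gamma\norm{v^i}$ for a fixed $\gamma\in(0,\frac12]$, then
\[
v^{i+n}=\bar\mu(L_i)^n\Big(P(L_i)v^i+(O(\theta^n)+o(1))\norm{v^i}\Big).
\]
For large $n$ this vector is close in angle to the range of $P(L_{i+n})$, and so it satisfies the same hypothesis. Both claims follow by using blocks of length between $n$ and $2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\subsubsection*{Upper bound}
Let $t$ lie in the window, and take adjoint data of norm $1$ at time $t$. By the energy estimate for the adjoint of \eqref{eq:skew}, there is $t'\in[t-1,t]$ with $\norm{v(t')}+\norm{\sqrt p\,\iota(t')}\lesssim1$. Hence $\norm{\zeta(t')}\lesssim1$.

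Let $\tilde v$ be any vector of norm $C\xi$, with $C$ large. Then $(v,\zeta)(t')$ is the difference of $(v+\tilde v,\zeta)$ and $(\tilde v,0)$, and both satisfy the hypothesis of Lemma \ref{lem:red} in $\ell^2$. We apply Lemma \ref{lem:adiabatic} with $\bar\mu=\max(1,\mu)$, which is allowed by Proposition \ref{pro:model}. By \eqref{eq:riemann} the sum in \eqref{eq:adiabatic} is at most $(\sigma+o(1))\sqrt\xi$.

By duality, the propagator from $\delta\sqrt\xi$ to $t$ has norm at most $\exp((\sigma+o(1))\sqrt\xi)$. Together with Lemmas \ref{lem:early} and \ref{lem:late} this gives
\[
\limsup_{\xi\to\infty}\xi^{-1/2}\log\mathcal N(\xi)\le\sigma+C\delta\log(2/\delta),
\]
with $C$ independent of $\delta$. Now let $\delta\to0$.

\subsubsection*{Lower bound}
We prove the following more precise statement.

\begin{pro}\label{pro:lower}
Let $0<c\le c_0$ and $0<\lambda<\sigma$. There are $\delta,K>0$ such that for all large $\xi$ there are a time $t_2\in[\sqrt\xi,\sqrt\xi/\delta]$ and a unit vector $w^{\rm in}$, supported in $|k|\le K\xi$, for which the solution with data $(w^{\rm in},0)$ satisfies
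\[
\Big(\sum_{|k|\le\sqrt\xi}|Z_k(t_2)|^2\Big)^{1/2}\ge e^{\lambda\sqrt\xi}.
\]
\end{pro}

\begin{proof}
Take $\delta$ so small that the values of $L$ with $\frac14\le\ell\le2$ occur in the window. Set $\sigma_\delta=\int_\delta^\infty\log^+\mu(r^{-2})\,dr$. Let $t_2$ be the last time in the window with $\tau\in\Z+\frac12$, and call this value $\tau_0$.

Consider the adjoint solution with $\zeta(t_2)=0$ for which $v^0$ is the unit vector at $n=0$. Its data at $t_2$ have norm $O(1)$ and are supported in $|k|\le\sqrt\xi$. Lemma \ref{lem:red} applies in both norms. We follow the solution backward, so that $L_i$ decreases. The echo chain amplifies it while $L>L_c$. The main point is to show that this gain is not lost at earlier times, where the magnetic damping dominates.

\emph{Step 1: $L\ge L_c$.} By Proposition \ref{pro:model}(2), the second part of Lemma \ref{lem:adiabatic} applies on $X^*$ as long as $\ell\ge\frac12$. At the first index $i_1$ with $L_{i_1}\le L_c$ it gives
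\[
\norm{v^{i_1}}_*=\exp\big((\sigma_\delta+o(1))\sqrt\xi\big).
\]

\emph{Step 2: $L\le L_c$ and $\ell\ge\frac12$.} Let $i_2$ be the last index with $\ell\ge\frac12$. For $i_1\le i\le i_2$ the vector $v^i$ is close in angle to the dominant eigenvector in $X^*$, so Proposition \ref{pro:model}(5) applies to it. Since $\sqrt{\mathcal F}$ is a seminorm bounded by the $\ell^2$ norm, \eqref{eq:step} in $\ell^2$ gives $\mathcal F(v^{i+1})\ge(1-o(1))\mathcal F(v^i)$. There are $O(\sqrt\xi)$ steps. Hence
\[
\norm{v^{i_2}}_{\ell^2}\ge\exp\big((\sigma_\delta-o(1))\sqrt\xi\big).
\]
On the other hand, $\mu<1$ for $L<L_c$, and $\mu\le\frac34$ for $\ell\le\frac12$. So by Lemma \ref{lem:adiabatic} there is $\epsilon>0$, independent of $\xi$, with
\[
\norm{v^i}_*\le\exp\big((\sigma_\delta-2\epsilon)\sqrt\xi\big)\qquad\text{for all }i\ge i_2 .
\]

\emph{Step 3: $\ell\le\frac12$.} The operator $D$ is skew-adjoint on $\ell^2$, and $q_L(n-\tau)\lesssim\langle n\rangle^{-2}$ for $|\tau|\le\frac12$. The energy identity for the adjoint of \eqref{eq:model} therefore gives, for every $N\geq1$,
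\[
\norm{M(L)^*v}_{\ell^2}^2\ge(1-CN^{-2})\norm v_{\ell^2}^2-C16^N\norm v_*^2 .
\]
As long as $\norm{v^i}_{\ell^2}\ge\exp((\sigma_\delta-\epsilon)\sqrt\xi)$, the ratio $\norm{v^i}_*/\norm{v^i}_{\ell^2}$ is $o(1)$. Then $\norm{v^{i+1}}_{\ell^2}\ge(1-o(1))\norm{v^i}_{\ell^2}$. By induction, $\norm{v^i}_{\ell^2}\ge\exp((\sigma_\delta-o(1))\sqrt\xi)$ up to the last index, which corresponds to a time $\delta\sqrt\xi+O(1)$.

\emph{Step 4: small times.} At that time $\norm\iota_{\ell^2}=o(1)\norm v_{\ell^2}$. Lemma \ref{lem:early} gives
\[
\norm{v|_{t=0}}_{\ell^2}\ge\exp\big((\sigma_\delta-C\delta-o(1))\sqrt\xi\big),
\]
with $C$ independent of $\delta$. Choose $\delta$ so that $\sigma_\delta-C\delta>\lambda$.

By \eqref{eq:coupling}, the norm of $e^{|k|}(v,\iota)$ grows backward at a rate $O(\xi\jt^{-2}+1)$ on $[0,t_2]$. Hence $\norm{e^{|k|}v|_{t=0}}_{\ell^2}\le e^{K\xi}$ for some $K$, and the part of $v|_{t=0}$ in $|k|>K\xi$ has norm at most $1$. Let $w^{\rm in}$ be the remaining part, normalized. The claim follows from the conservation of $\langle v,w\rangle+\langle\iota,j\rangle$.
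\end{proof}

This completes the proof of Theorem \ref{thm:main}(2). The estimate in part (3) follows from parts (1) and (2).

For the remaining claims, note that $S(t_2,\xi)w^{\rm in}$ is continuous in $\xi$ for fixed $t_2$ and $w^{\rm in}$. So we may spread the data of Proposition \ref{pro:lower} over a short interval of frequencies. This shows that the estimate fails for $\lambda'>\lambda-\sigma$. It also shows that for $0\le\lambda<\sigma$ the operators $(1+t)^{-N}S(t):\mathcal G_\lambda\to H^{-N}$ are not uniformly bounded. By Section \ref{sec:small} they are uniformly bounded on bounded time intervals. The Banach--Steinhaus theorem, applied for each integer $N$, gives the dense $G_\delta$ set. \qed

\subsection{Resonances of Bounded Size}\label{sec:bounded}
We turn to the proof of Proposition \ref{pro:model}. Unless stated otherwise, constants are now absolute, $c$ is small, $|\tau|\le\frac12$, and norms are those of $X$. Let $e_n$ be the standard basis and $e=e_1-e_{-1}$. We split $A_L=A^0+A^1$, where
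\[
A^0w=-bqw+cLq_L(\tau)\,w_0\,e .
\]
For $n\ne0$ we have $Lq_L(n-\tau)\le4$, and by \eqref{eq:bL} also $bq_L(n-\tau)\le4c/\ell$. The first bound gives $\norm{A^1}\lesssim c$. Since $\int_\R q_L=\pi$, we have for all $\tau'\le\tau$
\begin{align}\label{eq:gain}
cL\int_{\tau'}^\tau q_L(s)\,e^{-b\int_{\tau'}^sq_L}\,ds=cL\int_0^{\int_{\tau'}^\tau q_L}e^{-bs}\,ds\le\ell .
\end{align}

Suppose that $\ell\le c^{-1/2}$. By \eqref{eq:gain} the propagator of $A^0$ has norm $O(1+\ell)$. Let $M^0$ be the corresponding monodromy operator. Duhamel's formula gives $\norm\Phi\lesssim1+\ell$ and
\begin{align}\label{eq:M0}
\norm{M-M^0}\lesssim c(1+\ell)^2 .
\end{align}
Explicitly,
\[
M^0e_n=d_ne_{n-1}\quad(n\ne0),\qquad M^0e_0=\nu e_0+d_0e_{-1}-\nu'e_{-2},
\]
with $0<d_n\le1$ and $0\le\nu,\nu'\le\ell$. If $\ell\ge\frac12$, then \eqref{eq:bL} and \eqref{eq:gain} show that $d_n=1+O(c)$ for $n\ne0$, and that
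\begin{align}\label{eq:nu}
\nu=(1+O(c))\,cL\int_0^{2\arctan(L/2)}e^{-bs}\,ds=\ell(1+O(c)).
\end{align}

The operator $M^0$ is block triangular with respect to the index sets $\{n>0\}$, $\{0\}$ and $\{n<0\}$. The middle diagonal block is $\nu$, the other two have norm at most $\frac14$, and the off-diagonal blocks are $O(1+\ell)$. Hence
\[
\norm{(z-M^0)^{-1}}\lesssim|z-\nu|^{-1}\qquad\text{for }|z|\ge\max(\tfrac38,\tfrac34\ell).
\]
With \eqref{eq:M0} this proves part (1).

For $\frac12\le\ell\le c^{-1/2}$ it shows that the spectrum of $M$ in $|z|\ge\frac34\ell$ consists of one simple eigenvalue $\ell(1+O(c\ell))$. This eigenvalue is real because $M$ is real. Its spectral projection differs from that of $M^0$ by $O(\sqrt c)$. The eigenvector of $M^0$ with $w_0=1$ has norm $O(1)$. The eigenvector of $(M^0)^*$ is given by
\[
v_n=0\quad(n<0),\qquad v_0=1,\qquad v_n=d_nv_{n-1}/\nu\quad(n>0),
\]
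and $\norm v_*\lesssim1$. This proves part (2) for $\ell\le c^{-1/2}$, and the first claim of part (5).

For part (3) we let $L$ be complex, with $|\ell-1|\le\frac12$, so that $|\arg L|\le\pi/6$. From $1/q_L(s)=L^{-1}+Ls^2$ we get
\[
\Re q_L\ge\tfrac{\sqrt3}2|q_L|,\qquad|q_L|\le\tfrac2{\sqrt3}\,q_{|L|}.
\]
Therefore $|d_n|\le1$, the bound \eqref{eq:gain} holds for absolute values up to a constant, and \eqref{eq:M0} and \eqref{eq:nu} remain true. So the eigenvalue is holomorphic in $\ell$ and equals $\ell+O(c)$. By Cauchy's estimate $d\mu/d\ell=1+O(c)$ on $[\frac34,\frac54]$. Together with parts (1) and (2) this gives part (3). It remains to prove part (2) for large $\ell$.

\subsection{Large Resonances}\label{sec:large}
Let $\ell\ge c^{-1/2}$. Now $A^1$ changes the gain by a power of $\ell$, and we have to estimate relative errors. Put
\[
\eta=c^{1/4},\qquad s_0=\sqrt c/\ell\in[\ell^{-2},\ell^{-1}].
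\]
For a real solution of \eqref{eq:model} write $w=ue_0+\tilde w$ with $\tilde w_0=0$, and let $Y=\norm{\tilde w}$. Then
\begin{align}\label{eq:uw}
|u'+bq_Lu|\lesssim cY,\qquad\norm{\tilde w'-cLq_Lu\,e}\lesssim c(|u|+Y).
\end{align}
Moreover $cLq_L\le c\tau^{-2}$ and $bq_L\le\sqrt c\,s_0\tau^{-2}$. We decompose
\[
\tilde w=ae+w^\flat,\qquad a(\tau)=\int_{-1/2}^\tau cLq_Lu,\qquad\norm{(w^\flat)'}\lesssim c(|u|+Y).
\]
We claim that if $u(-\frac12)=1$ and $Y(-\frac12)\le1/\eta$, then
\begin{align}\label{eq:claim}
w(\tfrac12)=a(\tfrac12)\big(e+O(\eta)\big),\qquad a(\tfrac12)=(1+O(\sqrt c))\,\ell^{1+O(c^2)} .
\end{align}

\emph{The interval $[-\frac12,-s_0]$.} While $u>0$, the ratio $\rho=Y/u$ satisfies
\[
\rho'\le\norm ec\tau^{-2}+\sqrt c\,s_0\tau^{-2}\rho+Cc(1+\rho)^2 .
\]
Let $\Theta(\tau)=2/\eta+2\norm ec/|\tau|$, which is increasing. As long as $\rho\le\Theta$, integration gives $\rho\le(\frac12+C\sqrt c)\Theta$, and
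\[
|u'/u|\lesssim\sqrt c\,s_0\tau^{-2}+c/\eta+c^2/|\tau| .
\]
So $u>0$ and $\rho\le\Theta$ on the whole interval, and $u(\tau')/u(\tau)=(1+O(\sqrt c))(\tau'/\tau)^{O(c^2)}$. With $U=u(-s_0)$ we obtain at $\tau=-s_0$
\[
U=(1+O(\sqrt c))\ell^{O(c^2)},\qquad Y\le\ell U,\qquad0\le a\lesssim\sqrt c\,\ell U,\qquad\norm{w^\flat}\lesssim\eta^{-1}\ell^{Cc^2}.
\]

\emph{The interval $[-s_0,s_0]$.} As long as $|u|\le2U$ and $Y\le(2+2\norm e)\ell U$, the right sides of \eqref{eq:uw} have integrals $O(cs_0\ell U)=O(c^{3/2}U)$. By Duhamel's formula and \eqref{eq:gain},
\[
|u|\le(1+Cc^{3/2})U,\qquad|a(\tau)-a(-s_0)|\le(1+Cc^{3/2})\ell U .
\]
So both assumptions persist. Since $Ls_0\ge1/(\pi\sqrt c)$, the same formula gives
\[
a(s_0)=cLU\int_0^{2\arctan(Ls_0)}e^{-bs}\,ds+O(\sqrt c\,\ell U)=(1+O(\sqrt c))\ell U .
\]
We still have $\norm{w^\flat(s_0)}\lesssim\eta^{-1}\ell^{Cc^2}$.

\emph{The interval $[s_0,\frac12]$.} Let $C_2$ be a large constant, and let $c$ be small in terms of $C_2$. We make the bootstrap assumptions $\norm{w^\flat}\le a$ and
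\[
\Big|\log\frac{a(\tau)}{a(\tau')}\Big|\le1+C_2c^2\log\frac\tau{\tau'}\qquad\text{for }s_0\le\tau'\le\tau .
\]
Then $Y\lesssim a$ and $\int_{s_0}^\tau a\lesssim\tau a(\tau)$. By \eqref{eq:uw},
\[
|u(\tau)|\le2U+Cc\int_{s_0}^\tau Y\lesssim a(\tau)\big(\ell^{-1}(\tau/s_0)^{C_2c^2}+c\tau\big)\lesssim\sqrt c\,a(\tau).
\]
Since $|a'|\le c\tau^{-2}|u|$, the middle expression gives
\[
|a'/a|\lesssim\sqrt c\,s_0^{1/2}\tau^{-3/2}+c^2/\tau,
\]
with a constant independent of $C_2$. This improves the second assumption and yields the formula for $a(\frac12)$ in \eqref{eq:claim}. It also shows that $a\gtrsim\ell^{1-Cc^2}$. Hence
\[
\norm{w^\flat}/a\lesssim\eta^{-1}\ell^{-1+Cc^2}+c\lesssim\eta .
\]
This improves the first assumption and proves \eqref{eq:claim}.

The number $a(\frac12)$ is a linear functional of the data. It is positive at $e_0\pm\tilde w$ whenever $\norm{\tilde w}\le1/\eta$. If $\nu$ denotes its value at $e_0$, then its values at these points are at most $2\nu$. By \eqref{eq:claim} we get $Me_0=\nu(e_0-e_{-2}+O(\eta))$, and $\norm{M\tilde w}\lesssim\nu$ for $\norm{\tilde w}\le1/\eta$. Thus
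\[
M=\nu\big(P+O(\eta)\big),\qquad Pw=w_0\,(e_0-e_{-2}).
\]
Since $P$ is a projection of rank one, part (2) follows, with $\mu=\nu(1+O(\eta))$.

\subsection{The Spectrum on $\ell^2$ and the Flux Inequality}\label{sec:flux}
To prove part (4), fix $L$ and $z$ with $|z|>1$. Let $M_N$ be the monodromy operator obtained by replacing $q_L(n-\tau)$ by zero for $|n|\le N$. The generator is then $-\vartheta cD+O_{L,b}(N^{-2})$ on both spaces. For large $N$ it follows that $\norm{M_N}_{\ell^2}<|z|$ and $\norm{M_N}_X\le\frac12$.

By Duhamel's formula, $M-M_N$ is compact on $\ell^2$ and maps $\ell^2$ into $X$. If $z$ is in the spectrum of $M$ on $\ell^2$, it is therefore an eigenvalue. The eigenvector satisfies
\[
w=\sum_{i\ge0}z^{-i-1}M_N^i(M-M_N)w,
\]
and this series also converges in $X$. Hence $|z|\le\mu(L)$.

It remains to prove the second claim of part (5). If $|v_1|\ge c_1\norm v_*$, then $\mathcal F(v)\gtrsim\norm v_*^2$. Since $\norm v_{\ell^2}^2\le\norm v_*^2+\frac32\mathcal F(v)$, this gives the lower bound for $\mathcal F(v)$.

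Let $\tilde v(\tau)$ solve $-\p_\tau\tilde v=A_L^*\tilde v$ with $\tilde v_n(\frac12)=v_{n-1}$, so that $\tilde v(-\frac12)=M^*v$. By Section \ref{sec:bounded}, $\norm{\tilde v(\tau)}_*\lesssim\norm v_*$. For $n\ge1$,
\[
-\p_\tau\tilde v_n=-\vartheta c(\tilde v_{n+1}-\tilde v_{n-1})+O(cn^{-2})\big(|\tilde v_{n-1}|+|\tilde v_n|+|\tilde v_{n+1}|\big).
\]
In particular $\tilde v_1(\tau)=v_0+O(c)\norm v_*$.

The quantity $F(\tau)=\sum_{n\ge1}\chi(n-\tau)|\tilde v_n|^2$ equals $\mathcal F(v)$ at $\tau=\frac12$ and $\mathcal F(M^*v)$ at $\tau=-\frac12$. We have $\chi'(n-\tau)\ge\frac29n^{-2}$ for $n\ge1$. After summation by parts, the terms with $\vartheta$ carry the factor $\chi(n+1-\tau)-\chi(n-\tau)=O(\langle n\rangle^{-2})$. Hence
\[
-F'\ge\tfrac29\sum_{n\ge1}n^{-2}|\tilde v_n|^2-Cc\sum_{n\ge0}\langle n\rangle^{-2}|\tilde v_n|^2\ge\tfrac1{10}|v_0|^2-Cc\norm v_*^2 .
\]
This is non-negative if $|v_0|\ge c_1\norm v_*$ and $c$ is small. The proof of Proposition \ref{pro:model} is complete. \qed

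\section{Nonlinear Instability of Waves}\label{sec:nl}

We expand the solution in the size of the perturbation, as in \cite{Gr}. We do not show that the linear term dominates this expansion. Instead we choose a time at which some term is large, which avoids sharp propagator bounds for the higher harmonics.

Fix $\lambda<\lambda'<\sigma$, and take $\delta$, $K$, $t_2$ and $w^{\rm in}$ from Proposition \ref{pro:lower} applied with $\lambda'$. Let $\xi$ be a large integer and $h=\xi^{-1/2}$, so that $1\le ht_2\le1/\delta$. Constants in this section do not depend on $\xi$.

\subsection{Energy Estimates}
We consider perturbations $Z=(w,j)$ of the wave which have mean zero and which, in the moving coordinates, have period $2\pi$ in $x$ and $2\pi/\xi$ in $y$. Derivatives are now taken in the original coordinates. Let $u=\nabla^\perp\Delta^{-1}w$ and $\mathsf b=\nabla^\perp\Delta^{-1}j$. The curl of \eqref{eq:MHD} is
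\[
\p_tW+V\cdot\nabla W=B\cdot\nabla J,\qquad\p_tJ+V\cdot\nabla J=B\cdot\nabla W+\kappa\Delta J+Q(\nabla V,\nabla B),
\]
where $Q$ is a bilinear form with constant coefficients. Denoting the wave by bars, we get $\p_tZ=\mathcal LZ+\mathcal Q(Z,Z)$, where
\begin{align*}
(\mathcal LZ)_1&=-\bar V\cdot\nabla w+\bar B\cdot\nabla j-u\cdot\nabla\bar W+\mathsf b\cdot\nabla\bar J,\\
(\mathcal LZ)_2&=-\bar V\cdot\nabla j+\bar B\cdot\nabla w+\kappa\Delta j-u\cdot\nabla\bar J+\mathsf b\cdot\nabla\bar W+Q(\nabla\bar V,\nabla\mathsf b)+Q(\nabla u,\nabla\bar B),\\
\mathcal Q(Z',Z)&=\big(-u'\cdot\nabla w+\mathsf b'\cdot\nabla j,\ -u'\cdot\nabla j+\mathsf b'\cdot\nabla w+Q(\nabla u',\nabla\mathsf b)\big).
\end{align*}
By the usual energy method, smooth data give a smooth solution which persists as long as $Z$ is bounded in $H^3$. Set
\[
\norm Z_m^2=\sum_{|a|\le m}\norm{(h\nabla)^aZ}_{L^2}^2,\qquad\Gamma(t)=(h\jt)^{-2}.
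\]

\begin{lemma}\label{lem:energy}
Let $m\ge3$ and $t\le t_2$. Then
\begin{align}\label{eq:bilinear}
\norm{\mathcal Q(Z',Z)}_m\lesssim\Gamma\norm{Z'}_m\norm Z_{m+1},\qquad|\langle\mathcal Q(Z',Z),Z\rangle_m|\lesssim\Gamma\norm{Z'}_m\norm Z_m^2 .
\end{align}
If $\p_tZ=\mathcal LZ+F$, then
\begin{align}\label{eq:crude}
\tfrac12\tfrac d{dt}\norm Z_m^2\le C_m\norm Z_m^2+\langle F,Z\rangle_m .
\end{align}
Moreover, let $\gamma,\delta_1>0$ and $t_1=\delta_1/h\le t\le t_2$. Then for small $h$, with a constant depending on $m$, $\gamma$ and $\delta_1$,
\begin{align}\label{eq:fine}
\norm{Z(t)}_m\lesssim e^{\gamma(t-t_1)/2}\norm{Z(t_1)}_m+\int_{t_1}^te^{\gamma(t-s)/2}\big(h^{-1}\norm{u_2(s)}_{L^2}+\norm{F(s)}_m\big)\,ds .
\end{align}
\end{lemma}

\begin{proof}
At the frequency $(k,l\xi)$ of the moving coordinates, the symbol of $-\Delta$ is
\[
p=k^2+(l\xi-kt)^2=\jt^2(k+l\tau)^2+l^2\xi^2\jt^{-2},
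\]
with $\tau$ as in Section \ref{sec:model}. Since $h\jt\lesssim1$, we have $\sqrt p\gtrsim\jt$ for $(k,l)\ne0$, and $\sum_{k,l}(1+h^2p)^{-2}\lesssim(h\jt)^{-1}$. Therefore
\[
\jt\norm u_m+\norm{\nabla u}_m\lesssim\norm w_m,\qquad\norm{w}_{L^\infty}\lesssim(h\jt)^{-1/2}\norm w_2,
\]
and the same holds for $\mathsf b$ and $j$. Now \eqref{eq:bilinear} follows from the Leibniz rule. In the second estimate the terms with $m+1$ derivatives on $Z$ cancel, because $u'$ and $\mathsf b'$ are divergence free. The same cancellation gives \eqref{eq:crude}, since $\nabla\bar V$, $\nabla\bar B$, $\jt^{-1}\nabla\bar W$ and $\jt^{-1}\nabla\bar J$ are bounded together with their $h\nabla$ derivatives.

For \eqref{eq:fine} we use the equivalent norm in which $h\nabla$ is replaced by $\mathcal D=(h\p_x,\theta h\p_y)$, with $\theta\in(0,1)$ small. Write
\[
\bar V\cdot\nabla=h^{-1}\bar V_1\mathcal D_1+(\theta h)^{-1}\bar V_2\mathcal D_2 .
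\]
Here $\bar V_1=y+O(t^{-1})$ and $\bar V_2=O(t^{-2})$, and the corrections are functions of $t$ and $x-ty$. For $t\ge t_1$, all $\mathcal D$-derivatives of positive order of the two coefficients are therefore at most $C_m\theta+o(1)$ as $h\to0$. We bound the terms in the energy identity as follows.
\begin{itemize}
\item The commutators with $\bar V\cdot\nabla$ contribute at most $(C_m\theta+o(1))\norm Z_m^2$.
\item The commutators with $\bar B\cdot\nabla$ and the terms containing $\bar J$ or $\nabla\bar B$ contribute $o(1)\norm Z_m^2$, since $g=O(h^2)$. The same bound holds for $u_1\p_x\bar W$.
\item The terms $\mathsf b\cdot\nabla\bar W$ and $Q(\nabla\bar V,\nabla\mathsf b)$ contribute $O(\norm j_m^2)$. They are absorbed by the dissipation, since $p\gtrsim h^{-2}$.
\item For the remaining term we split $u_2$ at $h\sqrt p=1/\theta$ and get
\[
\norm{u_2\p_y\bar W}_m\le C_mh^{-1}\norm{u_2}_m\le C_m\theta\norm w_m+C_{m,\theta}h^{-1}\norm{u_2}_{L^2}.
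\]
\end{itemize}
Choose $\theta$ small in terms of $\gamma$ and $m$, and apply Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlinear}}
Let $\gamma=\delta(\lambda'-\lambda)/2$, and fix $N$ with $(N+1)\gamma\ge C_3+2$, where $C_3$ is the constant in \eqref{eq:crude}. Let $Z^1$ solve $\p_tZ^1=\mathcal LZ^1$ with data $(\Re(w^{\rm in}(x)e^{i\xi y}),0)$. By Proposition \ref{pro:lower}, $\norm{Z^1(t_2)}_{L^2}\gtrsim e^{\lambda'/h}$. For $2\le n\le N$ let
\[
\p_tZ^n=\mathcal LZ^n+\sum_{i+l=n}\mathcal Q(Z^i,Z^l),\qquad Z^n(0)=0 .
\]

\emph{Step 1: small times.} Let $m_n=N+4-n$. Both $\Gamma$ and $\norm{Z^1(0)}_{m_1}$ are bounded by powers of $h^{-1}$. By \eqref{eq:bilinear}, \eqref{eq:crude} and induction, $\norm{Z^n(t)}_{m_n}\le h^{-C}e^{nCt}$. We can therefore fix $\delta_1\in(0,1)$ such that, for small $h$,
\begin{align}\label{eq:earlyn}
\norm{Z^n(t)}_{m_n}\le e^{n\lambda/(2h)}\qquad\text{for }t\le t_1=\delta_1/h .
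\end{align}

\emph{Step 2: choice of the time.} Let $u^n$ be the velocity of $Z^n$, and define
\[
\mathcal R=\max_{t_1\le t\le t_2}\ \max_{1\le n\le N}\ e^{-\gamma t}\big(h^{-1}\norm{u^n_2(t)}_{L^2}\big)^{1/n},\qquad\rho(t)=\mathcal Re^{\gamma t}.
\]
Let the maximum be attained at $(t_*,n_*)$. By \eqref{eq:fine} for $Z^1$,
\[
e^{\lambda'/h}\lesssim e^{\gamma t_2}\big(e^{\lambda/(2h)}+\mathcal R\big).
\]
Since $\gamma t_2\le(\lambda'-\lambda)/(2h)$, this shows that $\mathcal R\ge e^{\lambda/h}$ for small $h$.

On $[t_1,t_2]$ we have $\Gamma\sim1$ and $h^{-1}\norm{u_2^n}_{L^2}\le\rho^n$. So \eqref{eq:fine}, \eqref{eq:bilinear} and induction give $\norm{Z^n}_{m_n}\lesssim\rho^n$ there. On $[0,t_1]$, \eqref{eq:earlyn} gives $\norm{Z^n}_{m_n}\le e^{-\lambda/(2h)}\rho^n$, while $\Gamma\le h^{-2}$. In both cases
\begin{align}\label{eq:Zn}
\Gamma(t)\norm{Z^n(t)}_4\lesssim\rho(t)^n .
\end{align}

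\emph{Step 3: the remainder.} Let $\eta\in(0,1)$ be a small constant and $0\le\epsilon\le\eta/\rho(t_*)$. Let $Z$ be the nonlinear solution with data $\epsilon Z^1(0)$, and put
\[
Z^{\rm app}=\sum_{n\le N}\epsilon^nZ^n,\qquad Y=Z-Z^{\rm app}.
\]
Then $Y(0)=0$ and
\[
\p_tY=\mathcal LY+\mathcal Q(Z^{\rm app}+Y,Y)+\mathcal Q(Y,Z^{\rm app})+\sum_{\substack{i,l\le N\\ i+l>N}}\epsilon^{i+l}\mathcal Q(Z^i,Z^l).
\]
For $t\le t_*$ we have $\epsilon\rho(t)\le\eta$. By \eqref{eq:bilinear}, \eqref{eq:crude} and \eqref{eq:Zn},
\[
\tfrac d{dt}\norm Y_3\le\big(C_3+C\eta+C\Gamma\norm Y_3\big)\norm Y_3+C\Gamma^{-1}(\epsilon\rho)^{N+1}.
\]
The function $\Gamma^{-1}$ is increasing, and $\rho^{N+1}$ grows at a rate of at least $C_3+2$. If $\eta$ is small, a continuity argument gives $\Gamma\norm Y_3\lesssim(\epsilon\rho)^{N+1}$ on $[0,t_*]$. In particular the solution is smooth up to $t_*$, and at that time
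\begin{align}\label{eq:rem}
\norm Z_3\lesssim\eta,\qquad h^{-1}\Big\|u_2-\sum_{n\le N}\epsilon^nu_2^n\Big\|_{L^2}\le C\eta^{N+1},
\end{align}
with $C$ independent of $\eta$.

\emph{Step 4: choice of the amplitude.} Write $\epsilon=s\eta/\rho(t_*)$ with $s\in[0,1]$. Then $h^{-1}\sum_n\epsilon^nu_2^n(t_*)$ is a polynomial in $s$ of degree at most $N$, with values in $L^2$. Its coefficient of order $n_*$ has norm $\eta^{n_*}\ge\eta^N$. This coefficient is a fixed linear combination of the values at $s=0,\frac1N,\dots,1$. So one of these values has norm at least $c_N\eta^N$, where $c_N>0$ depends only on $N$.

Fix $\eta$ with $C\eta\le c_N/2$ in \eqref{eq:rem}. For the corresponding $\epsilon$,
\[
\norm{u_2(t_*)}_{L^2}\ge\tfrac12c_N\eta^Nh,\qquad\epsilon\le\mathcal R^{-1}\le e^{-\lambda\sqrt\xi}.
\]
We take $\omega^{\rm in}=\epsilon\Re(w^{\rm in}e^{i\xi y})$. Since $t_*\sim h^{-1}$ and $\bar V_2=O(h^2)$, the first inequality in \eqref{eq:sat} follows.

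Finally, $u_2$ is obtained from $w$ by a multiplier of modulus $|k|/p$. At time $t_*$ this modulus is $O(h^2)$ for $|k|\le\delta/(2h)$, as one sees by treating $l=0$ and $l\ne0$ separately. For all other $k$ it is at most $2h/\delta$. Since $\norm w_{L^2}\lesssim1$, the part of $w(t_*)$ with $|k|\ge\delta/(2h)$ has norm $\gtrsim c_N\eta^N$. The wave has no such modes, and the second inequality in \eqref{eq:sat} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:couette}]
By Lemma \ref{lem:waves} and scaling of $(f,g)$, there is a wave with $0<c\le c_0$ whose initial data have norm at most $\epsilon/2$. Apply Theorem \ref{thm:nonlinear} to it with the radius $\sigma/2$. The Gevrey norm of $\omega^{\rm in}$ is at most
\[
\exp\big(\lambda((K+1)\xi)^s-\tfrac\sigma2\sqrt\xi\big),
\]
which tends to zero as $\xi\to\infty$ because $s<\frac12$. The two limits follow from \eqref{eq:sat}.
\end{proof}

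\end{document}
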